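\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[letterpaper, margin=0.95in]{geometry}

\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\medskip}
\newcommand{\hd}[1]{\par\medskip\noindent\textbf{#1}~}
\newcommand{\pf}{\par\medskip\noindent\textbf{Proof.}~}
\newcommand{\eop}{\hfill$\square$\par\medskip}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZFf}{\mathsf{ZF}_{\mathrm{fin}}}
\newcommand{\SSy}{\mathrm{SSy}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\eend}{\prec_{\mathrm{end}}}

\begin{document}
\title{Weakly J\'{o}nsson models of arithmetic and set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

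\begin{abstract}
\noindent A recursively saturated model is \textit{weakly J\'{o}nsson} if it has no proper recursively saturated elementary submodel of the same cardinality. Kossak asked whether Peano Arithmetic has such a model. We show in $\ZFC$ that it does. Our results are as follows.\medskip

\noindent \textbf{Theorem A.}~\textit{Every countable recursively saturated model of $\PA$, or of $\ZFC$, has an $\aleph_1$-like recursively saturated elementary end extension $\M$ such that}:\smallskip

\noindent \textbf{(a)} \textit{$\M$ is weakly J\'{o}nsson.}\smallskip

\noindent \textbf{(b)} \textit{The identity is the only elementary embedding of $\M$ into itself.}\smallskip

\noindent \textbf{(c)} \textit{$\M$ is rather classless.}\medskip

\noindent The model is built by one recursion of length $\omega_1$, which uses no guessing principle, forcing, or absoluteness theorem. Part (c) therefore also solves a problem of Hodges, who asked for a construction of a recursively saturated rather classless model in which $\diamondsuit$ plays no part.\medskip

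\noindent \textbf{Theorem B.}~\textit{If $\ZF$ is consistent, then some completion of $\ZF$ has no weakly J\'{o}nsson model.}
\end{abstract}

\maketitle

\sect{1.~INTRODUCTION}

A structure is \textit{J\'{o}nsson} if it has no proper elementary substructure of its own cardinality. Gaifman \cite{Gaifman} and Knight \cite{Knight} showed that $\PA$ (Peano Arithmetic) has J\'{o}nsson models of cardinality $\aleph_1$. An $\aleph_1$-like recursively saturated model of $\PA$ is never J\'{o}nsson: it realizes some minimal type cofinally often, and none of the realizations is definable from the others. It is thus natural to consider only those submodels that are themselves recursively saturated, which leads to the notion of a \textit{weakly J\'{o}nsson} model. The question whether $\PA$ has such a model goes back to Kossak's 1995 list of problems \cite{Kossak}. We answer it positively for every completion of $\PA$, and also for every completion of $\ZFC$. We know of no earlier construction of such a model, even from an extra hypothesis such as $\diamondsuit$.\medskip

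The closest earlier results concern two other ways in which an uncountable recursively saturated model can differ from a countable one. Kaufmann \cite{Kaufmann}, following Keisler's work on tree-like models \cite{Keisler}, used $\diamondsuit$ to build an $\aleph_1$-like recursively saturated model of $\PA$ that is \textit{rather classless}, i.e., all of whose piecewise coded subsets are definable. Shelah \cite{Shelah} deduced that such models exist in $\ZFC$. His argument runs the $\diamondsuit$ construction in a forcing extension, forces again to specialize a tree, and returns to the ground model by the completeness theorem for the quantifier ``there exist uncountably many''. Hodges \cite{Hodges} asked for a proof that does not pass through $\diamondsuit$ at any stage; see also Switzer \cite{Switzer}. In another direction, Kossak and Schmerl \cite{KS-rigid} used satisfaction classes to build rigid $\aleph_1$-like recursively saturated models in $\ZFC$. So rather classlessness and rigidity were each known to be attainable. What is new in Theorem A is part (a), the resulting passage from automorphisms to embeddings in (b), and the direct proof of (c).\medskip

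Our approach resembles the method of Enayat's proof that compositional truth with full collection is conservative over $\ZF$ \cite[Section 10]{Enayat}, which was inspired by work of Wcis\l o \cite{Wcislo}. There a satisfaction class is split into countably many predicates, one for each formula. These are carried up an $\omega_1$-chain of elementary end extensions, and the regularity of $\aleph_1$ gives the desired property of the union. We also treat truth as an array with one row for each formula, move up a chain of end extensions, and finish by counting. However, we do not let the rows fit together into one global predicate. A recursively saturated submodel has to contain arbitrarily long set-sized pieces of truth, which we call \textit{truth codes}. Two truth codes agree on the standard rows, but they may disagree on a nonstandard one. We arrange that their first disagreement points to a row from which a prescribed ordinal can be read. In the resulting model every uncountable set of truth codes defines every ordinal. The plan is as follows.

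\begin{itemize}
\item Section 2 fixes a setting that covers arithmetic and set theory at once.

\item Section 3 shows how to iterate one end extension $\omega_1$ times so that each element of the union fails each of countably many `tests' only finitely often. This takes the place of $\diamondsuit$.

\item Section 4 shows how a pair of truth codes can be made to define an ordinal.

\item Section 5 specifies the tests, and Section 6 proves Theorem A.

\item Section 7 proves Theorem B, and Section 8 lists two questions.
\end{itemize}

\sect{2.~PRELIMINARIES}

\hd{2.1.~Definitions and Basic Facts.}(Models.)

\begin{enumerate}
\item[\textbf{(a)}] $\ZFf$ is obtained from $\ZF$ by replacing the axiom of infinity with its negation and adding ``every set is contained in a transitive set''. By a \textit{model} we mean a model of $\ZF$ or of $\ZFf$. Both theories prove the collection scheme, support recursion on the ordinals, and prove that every set lies in some $\V_\alpha$. The theory $\ZFf$ proves the axiom of choice. The universe of $\M$ is written $M$, and all tuples are of standard finite length.

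\item[\textbf{(b)}] $\M\eend\M'$ means that $\M'$ is an elementary extension of $\M$ in which no element of $M$ gains a member. In this case every new ordinal exceeds every old one, and an element of $M'$ belongs to $M$ iff its rank does. $\M$ is $\aleph_1$\textit{-like} if $|M|=\aleph_1$ and each element has countably many members.

\item[\textbf{(c)}] $X\subseteq M$ is a \textit{class} of $\M$ if, for each ordinal $c$ of $\M$, the elements of $X$ of rank less than $c$ are the members of some element of $\M$. $\M$ is \textit{rather classless} if each class is definable with parameters.

\item[\textbf{(d)}] $\PA$ and $\ZFf$ are definitionally equivalent via Ackermann's membership relation \cite{KayeWong}. This correspondence preserves recursive saturation, elementary submodels and elementary embeddings, and it turns the notions in (b) and (c) into their usual arithmetical versions. It is therefore enough to prove Theorem A for models of $\ZFf$ and $\ZFC$.

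\item[\textbf{(e)}] $\NN$ is the set of standard natural numbers, viewed as an initial segment of the ordinals of each model. We write $c>\NN$ if the ordinal $c$ exceeds all of them. By iterating a pairing function on the ordinals, we fix for each $n\in\NN$ a parameter-free definable map $\eta\mapsto(\eta)_n$ with the following property: given ordinals $x_0,\dots,x_{m-1}$, there are arbitrarily large ordinals $\eta$ with $(\eta)_n=x_n$ for all $n<m$.

\item[\textbf{(f)}] $\bar b\equiv_{\bar a}\bar b'$ means that $\bar b$ and $\bar b'$ have the same type over $\bar a$.
\end{enumerate}

\hd{2.2.~Basic Facts.}(Recursive saturation.) The \textit{standard system} $\SSy(\M)$ consists of the sets $\{n\in\NN:\M\models n\in z\}$ for $z\in M$. Let $\M$ be recursively saturated; in particular, it has nonstandard finite ordinals. We use the following well-known facts; see \cite{BarwiseSchlipf} and \cite[Chapter 15]{Kaye}.

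\begin{enumerate}
\item[\textbf{(a)}] $\SSy(\M)$ is closed under joins and Turing reducibility, and contains the type of each tuple of $\M$. If $\Sigma(\bar v,\bar w)\in\SSy(\M)$ and $\Sigma(\bar v,\bar a)$ is finitely satisfiable in $\M$, then $\Sigma(\bar v,\bar a)$ is realized in $\M$.

\item[\textbf{(b)}] Elementary end extensions of $\M$ have the same standard system as $\M$. If two countable recursively saturated models have the same theory and standard system, then every finite partial elementary map between them extends to an isomorphism.

\item[\textbf{(c)}] If $\M$ is countable, then it expands to a model of any recursive theory, in a finite language, that is consistent with $\mathrm{Th}(\M)$.
\end{enumerate}

\noindent Fix a recursive enumeration $\langle\varphi_n(y):n\in\NN\rangle$ of the parameter-free formulae in one free variable. The next lemma is known. Its proof carries the rows of a truth predicate through one end extension.

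\hd{2.3.~Lemma.}\textit{Every countable recursively saturated model $\N$ has a proper elementary end extension $\N^*$ that is countable and recursively saturated.}

\pf Add a binary predicate $S$, extend the axiom schemes to the new language, and add the sentences $\forall y\,(S(n,y)\leftrightarrow\varphi_n(y))$ for $n\in\NN$. Each finite part of this theory holds in $\N$ for a definable choice of $S$. By 2.2(c), some expansion $(\N,S)$ satisfies all of it. A countable model of the extended schemes has a proper countable elementary end extension. For $\ZF$ this is the Keisler--Morley theorem \cite{KeislerMorley}, in the form stated in \cite[Theorem 10.1]{Enayat}; for $\ZFf$ it is the MacDowell--Specker theorem \cite[Chapter 2]{KS}. Let $(\N^*,S^*)$ be such an extension of $(\N,S)$.

A recursive type over $\N^*$ can be written as $\{\varphi_{f(n)}(\langle v,b\rangle):n\in\NN\}$ with $f$ recursive. If it is finitely satisfiable, then $\exists v\,\forall n<k\ S(f(n),\langle v,b\rangle)$ holds for each $k\in\NN$. By overspill it holds for some nonstandard $k$, so the type is realized.\eop

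\hd{2.4.~Definition.}An ordinal $u$ is \textit{high over} $\bar a$ if it exceeds every ordinal definable from $\bar a$.\medskip

\noindent Highness is expressed by a recursive set of formulae, so a recursively saturated model has ordinals that are high over any given tuple. If $\M\eend\M'$, then every ordinal in $M'\setminus M$ is high over every tuple from $M$.

\hd{2.5.~Lemma.}\textit{Let $\M$ be recursively saturated, and let $u$ be high over $\bar a$.}

\begin{enumerate}
\item[$(a)$] \textit{If $\M\models\psi(\bar t,u,\bar a)$, then $\psi(\bar v,w,\bar a)$ has solutions in which $w$ is an arbitrarily large ordinal.}

\item[$(b)$] \textit{For every $\bar t$ and every ordinal $c$, there is $(\bar t',u')\equiv_{\bar a}(\bar t,u)$ with $u'>c$.}

\item[$(c)$] \textit{If the ordinal $c$ occurs in $\bar a$, and the entries of $\bar b$ lie in $\V_{c+3}$, then $u$ is high over $\bar a\bar b$.}
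\end{enumerate}

\pf If $(a)$ failed, the least strict bound on such $w$ would be definable from $\bar a$ and larger than $u$. Part $(b)$ follows from $(a)$ and 2.2(a). For $(c)$, suppose that $\xi$ is the unique ordinal satisfying $\chi(\xi,\bar a,\bar b)$. As $\bar y$ ranges over $\V_{c+3}$, the ordinals uniquely defined by $\chi(\cdot,\bar a,\bar y)$ form a set. Its supremum is definable from $\bar a$ and is at least $\xi$. Hence $\xi<u$.\eop

\hd{2.6.~Definition.}Items (a) and (b) are interpreted inside a model, for an arbitrary set $t$.

\begin{enumerate}
\item[\textbf{(a)}] For an ordinal $c$, let $t\res c:=t\cap(\V_c\times\V_c)$; thus $t\res c\in\V_{c+3}$. The \textit{length} $|t|$ is the least $c$ such that $t\res c$ contains all the ordered pairs in $t$. The $j$-th \textit{row} of $t$ is $t[j]:=\{y:\langle j,y\rangle\in t\}$.

\item[\textbf{(b)}] For $n\in\NN$, $\Cor_n(t)$ (``row $n$ is correct'') is the formula $t[n]=\{y\in\V_{|t|}:\varphi_n(y)\}$.

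\item[\textbf{(c)}] $t\in M$ is a \textit{truth code} if $t=t\res|t|$, $|t|>\NN$, and $\M\models\Cor_n(t)$ for every $n\in\NN$.
\end{enumerate}

\hd{2.7.~Remark.}Whether $t$ is a truth code depends only on its type. If $t$ is a truth code and $\NN<c\leq|t|$, then $t\res c$ is a truth code of length exactly $c$, since its row for the formula $y=y$ is $\V_c$. A recursively saturated model has truth codes of every length $c>\NN$, because any finitely many rows can be produced by separation. Finally, if $\M\eend\M'$, then a truth code of $\M'$ lies in $M$ iff its length does.

\sect{3.~ITERATING AN END EXTENSION}

\noindent In Sections 3, 5 and 6 we fix countable recursively saturated models $\N\eend\N^*$ with $N\neq N^*$. We will stack $\omega_1$ copies of this extension, and our only freedom lies in the isomorphisms used to attach them. The bookkeeping is modelled on the classical construction of an Aronszajn tree from finite-to-one functions (see \cite{Todorcevic}).

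\hd{3.1.~Definition.}

\begin{enumerate}
\item[\textbf{(a)}] A \textit{test} is a pair $(c,E)$, where $c$ is an ordinal in $N^*\setminus N$ and $E$ is an arbitrary subset of $N^*$. An element $t\in N^*$ \textit{fails} the test if $t\res c\in E$, and \textit{passes} it otherwise. A tuple passes if all its entries do.

\item[\textbf{(b)}] A sequence of tests $\langle(c_i,E_i):i\in\NN\rangle$ is \textit{avoidable} if the following holds for every $m\geq1$. Suppose that $\bar a$ is from $N$, that $\bar t$ is from $N^*$, and that $u,c$ are ordinals of $\N^*$ with $u$ high over $\bar a$. Then there is $(\bar t',u')\equiv_{\bar a}(\bar t,u)$ in $\N^*$ such that $u'>c$ and $\bar t'$ passes the first $m$ tests.

\item[\textbf{(c)}] An \textit{iteration} of length $\gamma\leq\omega_1$ is a continuous chain $\langle\M_\delta:\delta\leq\gamma\rangle$ with $\M_0=\N$, together with isomorphisms $g_\delta:\N^*\to\M_{\delta+1}$ such that $g_\delta[N]=M_\delta$, for $\delta<\gamma$.

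\item[\textbf{(d)}] Given an iteration and a sequence of tests, $t\in M_\gamma$ \textit{fails test $i$ at} $\delta<\gamma$ if $t\res g_\delta(c_i)\in g_\delta[E_i]$.
\end{enumerate}

\noindent In an iteration we have $\M_\delta\eend\M_{\delta'}$ for $\delta<\delta'$, and each $\M_\delta$ is recursively saturated. So 2.2(b) applies to any two of $\N$, $\N^*$ and the $\M_\delta$ with $\delta<\omega_1$. The last model of an iteration of length $\omega_1$ is $\aleph_1$-like.

\hd{3.2.~Iteration Theorem.}\textit{For every avoidable sequence of tests there is an iteration of length $\omega_1$ such that, for all $t\in M_{\omega_1}$ and $i\in\NN$, $t$ fails test $i$ at only finitely many $\delta$.}

\pf Call a tuple \textit{$m$-clean on} $[\beta,\gamma)$ if no entry fails a test $i<m$ at any $\delta\in[\beta,\gamma)$. Two observations hold in every iteration.

\begin{enumerate}
\item[(O1)] Elements of $M_\delta$ fail no test at any $\delta'\geq\delta$. Indeed, avoidability with $\bar a=\bar t$ shows that the elements of $N$ pass every test.

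\item[(O2)] For $m\geq1$ let $C(\delta,m):=\max_{i<m}g_\delta(c_i)$. This ordinal lies in $M_{\delta+1}\setminus M_\delta$, so it exceeds every $g_{\delta'}(c_i)$ with $\delta'<\delta$. Hence, if $c\geq C(\delta,m)$, then $t$ and $t\res c$ have the same outcome on all tests at all $\delta'<\delta$, and on the first $m$ tests at $\delta$.
\end{enumerate}

\noindent We build the iteration by recursion, maintaining the following for all $\gamma<\omega_1$.\medskip

\noindent $\mathbf{F}(\gamma)$: Each $t\in M_\gamma$ fails each test at only finitely many $\delta<\gamma$.\medskip

\noindent $\mathbf{P}(\gamma)$: Suppose that $\beta\leq\gamma$, $m\geq1$, $\bar a$ is from $M_\beta$, $\bar t$ is from $M_\gamma$, and $u,c$ are ordinals of $\M_\gamma$ with $u$ high over $\bar a$. Then there is $(\bar t',u')\equiv_{\bar a}(\bar t,u)$ in $\M_\gamma$ such that $u'>c$ and $\bar t'$ is $m$-clean on $[\beta,\gamma)$.\medskip

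\noindent This suffices, since an infinite subset of $\omega_1$ has an infinite bounded subset. The instances of $\mathbf{P}(\gamma)$ with $\beta=\gamma$ follow from Lemma 2.5(b), so both conditions hold for $\gamma=0$. They pass to a limit ordinal $\gamma$ by (O1): the data of an instance with $\beta<\gamma$ lie in some $M_{\gamma'}$ with $\beta\leq\gamma'<\gamma$, and the elements of $M_{\gamma'}$ fail no test on $[\gamma',\gamma)$.

For the step from $\gamma$ to $\gamma+1$ we first show that cleanness up to a successor stage can be secured by finitely many parameters.\medskip

\noindent\textbf{Claim $(*)$.} \textit{Assume $\mathbf{P}(\delta+1)$. Let $\beta\leq\delta$ and $m\geq1$, let $\bar a$ be from $M_\beta$, and let $(\bar t,u)$ be from $M_{\delta+1}$ with $u$ high over $\bar a$. Then $\M_{\delta+1}$ contains a tuple $\bar b$ extending $\bar a$, and $(\bar t^1,u^1)\equiv_{\bar a}(\bar t,u)$ with $u^1$ high over $\bar b$, such that every $\bar t'\equiv_{\bar b}\bar t^1$, in any continuation of the iteration, is $m$-clean on $[\beta,\delta+1)$.}\medskip

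\noindent To see this, let $C=C(\delta,m)$. Apply $\mathbf{P}(\delta+1)$ with an ordinal $c$ that is high over $\bar aC$, obtaining $(\bar t^1,u^1)$. Let $\bar b$ consist of $\bar a$, $C$, and the elements $t^1_j\res C$. By Lemma 2.5(c), $u^1$ is high over $\bar b$. If $\bar t'\equiv_{\bar b}\bar t^1$, then $t'_j\res C=t^1_j\res C$ for each $j$, and (O2) applies. This proves the claim.\medskip

Now suppose that the iteration has been built up to $\M_\gamma$, and that both conditions hold at all stages up to and including $\gamma$. Any isomorphism $g:\N\to\M_\gamma$ determines $\M_{\gamma+1}$ and $g_\gamma\supseteq g$, by renaming the elements of $N^*\setminus N$. However $g$ is chosen, the instances of $\mathbf{P}(\gamma+1)$ with $\beta=\gamma$ hold by avoidability. So we need only consider instances with $\beta<\gamma$. In these we may assume that $(\bar t,u)$ is from $M_\gamma$, since only its type over $\bar a$ matters and $\M_{\gamma+1}$ is isomorphic to $\M_\gamma$ over $\bar a$. For $\gamma=0$ there is nothing more to check, and we let $g$ be the identity.\medskip

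\noindent CASE 1: $\gamma=\delta+1$. Let $g$ be any isomorphism. At stages below $\delta$, an element $t\in M_{\gamma+1}$ behaves like $t\res C(\delta,1)$, which lies in $M_\gamma$. Thus $\mathbf{F}(\gamma)$ gives $\mathbf{F}(\gamma+1)$. Given an instance of $\mathbf{P}(\gamma+1)$ with $\beta\leq\delta$, take $\bar b$ and $(\bar t^1,u^1)$ from Claim $(*)$. Avoidability, transported by $g_\gamma$, gives $(\bar t',u')\equiv_{\bar b}(\bar t^1,u^1)$ such that $u'>c$ and $\bar t'$ passes the first $m$ tests at $\gamma$. This tuple is as required.\medskip

\noindent CASE 2: $\gamma$ is a limit ordinal. A \textit{requirement} is a list $(\beta,m,\bar a,\bar t,u,c)$ in which $\beta<\gamma$, $m\geq1$, $\bar a$ is from $M_\beta$, $(\bar t,u)$ is from $M_\gamma$, $u$ is high over $\bar a$, and $c$ is an ordinal of $\N^*$. Enumerate the requirements as $R_n$, the elements of $N$ as $y_n$, those of $M_\gamma$ as $z_n$, and those of $N^*$ as $w_n$, for $n\in\NN$. Let $m_n$ exceed $n$ and the numbers $m$ occurring in $R_0,\dots,R_n$.

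We define increasing sequences of ordinals $\beta_n<\gamma$, of finite partial elementary maps $p_n$ from $\N$ to $\M_{\beta_n}$, and of finite sets $Q_n\subseteq N^*$. Start with $\beta_0=0$ and $p_0=Q_0=\varnothing$. At round $n$, write $R_n=(\beta,m,\bar a,\bar t,u,c)$. Choose $\delta<\gamma$ with $\delta\geq\beta_n,\beta$ such that $z_n$, $\bar t$ and $u$ lie in $M_{\delta+1}$, and put $\beta_{n+1}=\delta+1$. The round has two steps.\medskip

\noindent STEP 1. Choose an ordinal $d$ of $\N$ that is high over the domain of $p_n$. For $q\in Q_n$ we have $q\res d\in N$. By 2.2(b), $p_n$ extends to an elementary map into $\M_{\delta+1}$ that is defined on $d$ and on these elements. Apply $\mathbf{P}(\delta+1)$ to their images, with the range of $p_n$ as parameters. We thereby choose the extension so that the image of $d$ exceeds $C(\delta,m_n)$, and the images of the $q\res d$ are $m_n$-clean on $[\beta_n,\beta_{n+1})$. By (O2), any $g_\gamma$ that extends this map satisfies:
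\begin{equation}
g_\gamma(q)\text{ is $m_n$-clean on }[\beta_n,\beta_{n+1})\text{ for every }q\in Q_n.\tag{1}
\end{equation}

\noindent STEP 2. Apply Claim $(*)$ to $\beta,m,\bar a,\bar t,u$, obtaining $\bar b$ and $(\bar t^1,u^1)$ in $\M_{\delta+1}$. Extend the map of Step 1 to a finite elementary map $p_{n+1}$ from $\N$ to $\M_{\delta+1}$ whose domain contains $y_n$, and whose range contains $z_n$, $\bar b$, $\bar t^1$ and $u^1$. Let $\bar b^0,\bar t^0,u^0$ be the preimages of $\bar b,\bar t^1,u^1$. By avoidability there is $(\bar t^*,u^*)\equiv_{\bar b^0}(\bar t^0,u^0)$ in $\N^*$ such that $u^*>c$ and $\bar t^*$ passes the first $m$ tests. Form $Q_{n+1}$ by adding $w_n$ and the entries of $\bar t^*$ to $Q_n$.\medskip

The union $g$ of the maps $p_n$ is an isomorphism of $\N$ onto $\M_\gamma$. The $\beta_n$ are cofinal in $\gamma$, since $z_n\in M_{\beta_{n+1}}$.

To verify $\mathbf{P}(\gamma+1)$, consider $R_n$, and let $(\bar t',u')$ be the image under $g_\gamma$ of the tuple $(\bar t^*,u^*)$ chosen for it. Then $(\bar t',u')\equiv_{\bar b}(\bar t^1,u^1)$ and $u'>g_\gamma(c)$. The tuple $\bar t'$ is $m$-clean on $[\beta,\beta_{n+1})$ by Claim $(*)$, and on $[\beta_{n+1},\gamma)$ by (1) for the later rounds. It passes the first $m$ tests at $\gamma$ by the choice of $\bar t^*$. Every ordinal of $\M_{\gamma+1}$ has the form $g_\gamma(c)$, so all instances are covered.

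To verify $\mathbf{F}(\gamma+1)$, let $t=g_\gamma(w_n)$ and $i\in\NN$, and take $k>n,i$. By (1), $t$ passes test $i$ throughout $[\beta_k,\gamma)$. At stages below $\beta_k$ it behaves like $t\res C(\beta_k,1)\in M_\gamma$, to which $\mathbf{F}(\gamma)$ applies.\eop

\sect{4.~READING ORDINALS FROM TRUTH CODES}

\noindent By Tarski's theorem, no single formula can ensure that a long code is correct on all standard rows. The next lemma uses the position of an error to pass on information. The diagonal argument in its proof is the Russell-style form of Tarski's argument presented in \cite[Theorem 3.2.7]{Enayat}, where it is traced to Schmerl and Kripke.

\hd{4.1.~Lemma.}\textit{There is a parameter-free definable ordinal-valued function $F(v,r)$ with the following property in every model $\M$. Suppose that $\ell\geq1$, that $s_0,\dots,s_{\ell-1}$ are truth codes whose lengths are high over $a$, and that $\M\models\psi(\bar s,a)$. Let $\eta$ be an ordinal with $a\in\V_\eta$. Then there is $\bar s'$ with $\M\models\psi(\bar s',a)$ such that, for each $i<\ell$, we have $|s'_i|>\eta$ and}
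\[
F(s'_i,r)=\eta\quad\textit{for every truth code $r$ of length }|s'_i|.
\]

\noindent The elements $s'_i$ will not be truth codes. In Section 5 we recover truth codes by letting $\psi$ run through a complete type.

\pf Fix a recursive enumeration $\langle(\ell_h,\psi_h):h\in\NN\rangle$ of the pairs consisting of a number $\ell\geq1$ and a formula $\psi(v_0,\dots,v_{\ell-1},z)$. Write $\mu(\bar v)$ for $\min_i|v_i|$. We define natural numbers $k_0<k_1<\cdots$ and $d_0,d_1,\dots$ by recursion in the metatheory, starting with $k_0=0$. Given $k_h$, let $\ell=\ell_h$ and put
\[
Z_0(\bar v,z):=\psi_h(\bar v,z)\wedge\bigwedge_{i<\ell}\ \bigwedge_{n<k_h}\Cor_n(v_i).
\]
Given $Z_i$ with $i<\ell$, let $\lambda_i$ be the index such that $\varphi_{\lambda_i}(y)$ is the formula
\[
\exists e,z,\xi\,\Big[y=\langle e,z,\xi\rangle\wedge\lnot\exists\bar v\,\big(Z_i(\bar v,z)\wedge\mu(\bar v)>\mathrm{rank}(y)\wedge y\in v_i[e]\big)\Big],
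\]
and put $Z_{i+1}:=Z_i\wedge\lnot\Cor_{\lambda_i}(v_i)$. Let $k_{h+1}:=1+\max\{k_h,\lambda_0,\dots,\lambda_{\ell-1}\}$.

Next, let $\theta_h$ be the increasing continuous function on the ordinals that is defined inside a model as follows. Put $\theta_h(0)=0$, and let $\theta_h(\eta+1)$ be the least $\zeta>\theta_h(\eta)$ such that for all $z\in\V_\eta$:
\begin{center}
if some $\bar v$ satisfies $Z_\ell(\bar v,z)$ and $\mu(\bar v)>\theta_h(\eta)$, then some such $\bar v$ has $\max_i|v_i|\leq\zeta$.
\end{center}
Such a $\zeta$ exists by collection. Let $d_h$ be the index of the formula ``$y$ is in the range of $\theta_h$''.

The maps $h\mapsto k_h$ and $h\mapsto d_h$ are recursive. They are therefore represented by formulae, which give the right values at standard arguments in every model. Using these formulae, define $F(v,r)$ as follows, with value $0$ if some step cannot be carried out:

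\begin{enumerate}
\item[$(i)$] Find the least finite ordinal $j$ with $v[j]\neq r[j]$.

\item[$(ii)$] Find the least $h$ with $j<k_{h+1}$.

\item[$(iii)$] Output the $\eta$ such that the ordinals in $r[d_h]$ have order type $\eta+1$.
\end{enumerate}

Now let $\bar s,a,\psi,\eta$ be as in the statement, and fix $h$ with $(\ell_h,\psi_h)=(\ell,\psi)$. We show by induction on $i\leq\ell$ that
\begin{equation}
Z_i(\bar v,a)\text{ has solutions with $\mu(\bar v)$ arbitrarily large.}\tag{2}
\end{equation}
For $i=0$ this follows from the argument for Lemma 2.5(a), since $Z_0(\bar s,a)$ holds and $\mu(\bar s)$ is high over $a$. Suppose that (2) holds for $i$, but that $Z_{i+1}(\bar v,a)$ has no solution with $\mu(\bar v)>\xi$. Let $y=\langle\lambda_i,a,\xi\rangle$, and consider the solutions $\bar v$ of $Z_i(\bar v,a)$ with $\mu(\bar v)>\mathrm{rank}(y)$. There is at least one. Since $\mathrm{rank}(y)>\xi$, each of them satisfies $\Cor_{\lambda_i}(v_i)$, and hence satisfies $y\in v_i[\lambda_i]\leftrightarrow\varphi_{\lambda_i}(y)$. So $\varphi_{\lambda_i}(y)$ holds iff one of these solutions has $y\in v_i[\lambda_i]$. But $\varphi_{\lambda_i}(y)$ says that none of them does. This contradiction proves (2).

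By (2) and the definition of $\theta_h$, there is $\bar s'$ such that $Z_\ell(\bar s',a)$ holds and
\[
\eta\leq\theta_h(\eta)<|s'_i|\leq\theta_h(\eta+1)\quad\text{for all }i<\ell.
\]
In particular $\psi(\bar s',a)$ holds. Let $r$ be a truth code of length $|s'_i|$. For standard $n$ we have $s'_i[n]=r[n]$ iff $\Cor_n(s'_i)$. This holds for $n<k_h$ and fails for $n=\lambda_i$. So in computing $F(s'_i,r)$, step $(i)$ finds a $j$ with $k_h\leq j<k_{h+1}$, and step $(ii)$ finds $h$. Row $d_h$ of $r$ is correct, so $r[d_h]=\{\theta_h(\eta'):\eta'\leq\eta\}$, and step $(iii)$ outputs $\eta$.\eop

\sect{5.~AN AVOIDABLE SEQUENCE OF TESTS}

\hd{5.1.~Definition.}Fix an enumeration $\langle x_n:n\in\NN\rangle$ of the ordinals of $\N$, and an ordinal $c^*\in N^*\setminus N$.

\begin{enumerate}
\item[\textbf{(a)}] For a truth code $s\in N^*\setminus N$ and $n\in\NN$, the \textit{reading test} for $(s,n)$ is $(|s|,E_{s,n})$, where
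\[
E_{s,n}:=\{r\in N^*:r\text{ is a truth code of length }|s|\text{ and }(F(s,r))_n\neq x_n\}.
\]

\item[\textbf{(b)}] For $b\in N^*$, the \textit{trace} of $b$ is $\{y\in N:\N^*\models y\in b\}$. For each trace $Y$ that is not definable with parameters in $\N$, the \textit{class test} for $Y$ is $(c^*,E_Y)$, where
\[
E_Y:=\{r\in N^*:\text{the trace of $r[0]$ is }Y\}.
\]
Thus $t$ fails this test iff the trace of $t[0]$ is $Y$.
\end{enumerate}

\noindent There are countably many such tests, and we list them in a sequence. The lemma that handles the class tests is a version of the one-step arguments of Keisler \cite{Keisler} and Kaufmann \cite{Kaufmann}.

\hd{5.2.~Lemma.}\textit{Let $Y\subseteq N$ be undefinable in $\N$, even with parameters. Let $\bar a,\bar t,u$ be from $N$, with $u$ high over $\bar a$, and let $t_j$ be an entry of $\bar t$. Then $\N$ contains an element $y$ and $(\bar t',u')\equiv_{\bar a}(\bar t,u)$ such that $u'$ is high over $\bar ay$, and $y\in t'_j[0]$ iff $y\notin Y$.}

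\pf Let $p(\bar v,w)$ be the type of $(\bar t,u)$ over $\bar a$. For $\psi\in p$, let $\psi^+(y)$ say that $\psi(\bar v,w)\wedge y\in v_j[0]$ has solutions with $w$ an arbitrarily large ordinal. Define $\psi^-(y)$ in the same way, using $y\notin v_j[0]$. By Lemma 2.5(a), every $y$ satisfies $\psi^+\vee\psi^-$.

Suppose that some $y\notin Y$ satisfies all the $\psi^+$, or that some $y\in Y$ satisfies all the $\psi^-$. Then 2.2(a) lets us realize $p$ together with the corresponding condition on $y$ and with $w$ high over $\bar ay$, as required. We derive a contradiction from the assumption that there is no such $y$.

Under this assumption $\{\psi^+(y)\wedge\psi^-(y):\psi\in p\}$ is not realized. By 2.2(a), and since $p$ is closed under conjunction, there is $\chi\in p$ such that no $y$ satisfies $\chi^+\wedge\chi^-$. If $y\in Y$, choose $\psi\in p$ such that $\psi^-(y)$ fails. Then $(\psi\wedge\chi)^-(y)$ fails, so $(\psi\wedge\chi)^+(y)$ holds, and so does $\chi^+(y)$. Symmetrically, if $y\notin Y$, then $\chi^-(y)$ holds, and so $\chi^+(y)$ fails. Hence $\chi^+$ defines $Y$, a contradiction.\eop

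\hd{5.3.~Theorem.}\textit{The sequence of tests in Definition 5.1 is avoidable.}

\pf Fix finitely many tests, and let $\bar a,\bar t,u,c$ be as in Definition 3.1(b). We may assume that at least one of the tests is a reading test. Let $s_0,\dots,s_{\ell-1}$ be the truth codes that occur in the reading tests, and let $m$ exceed the numbers $n$ that occur in them. We are free to replace $(\bar t,u)$ by a tuple of the same type over $\bar a$, and then to enlarge $\bar a$ within $N$, as long as $u$ remains high over $\bar a$.\medskip

\noindent STEP 1. By 2.2(b) we may assume that $(\bar t,u)$ is from $N$. By Lemma 2.5(b) we may assume that $\bar a$ includes $x_0,\dots,x_{m-1}$. Apply Lemma 5.2 once for each entry $t_j$ and each of the finitely many sets $Y$ under consideration, each time adding the element $y$ to $\bar a$. After this, every $\bar t'\equiv_{\bar a}\bar t$ in $\N^*$ passes the given class tests.\medskip

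\noindent STEP 2. We now work in $\N^*$. Each $|s_i|$ lies outside $N$, and so is high over $\bar a$. Let $J$ be the set of $j$ for which there is an ordinal $w_j$, high over $\bar a$, such that $t_j\res w_j$ is a truth code of length $w_j$.

Suppose that $j\notin J$ and $\bar t'\equiv_{\bar a}\bar t$. Some automorphism of $\N^*$ fixes $\bar a$ and sends $t_j$ to $t'_j$, so there is no such ordinal for $t'_j$ either. In particular $t'_j\res|s_i|$ is not a truth code of length $|s_i|$, and $t'_j$ passes the given reading tests.

Let $w$ be the minimum of $u$ and the $w_j$ for $j\in J$. Then $w$ is high over $\bar a$, and $t_j\res w$ is a truth code of length $w$ for each $j\in J$.\medskip

\noindent STEP 3. Consider the following conditions on a tuple $(\bar s',\bar t',u',w')$:

\begin{enumerate}
\item[$(i)$] $\bar s'\equiv_{\bar a}\bar s$.

\item[$(ii)$] $(\bar t',u',w')\equiv_{\bar a}(\bar t,u,w)$, and $w'$ is high over $\bar a\bar s'$.

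\item[$(iii)$] $\big(F(s'_i,\,t'_j\res|s'_i|)\big)_n=x_n$ for all $i<\ell$, $j\in J$ and $n<m$.
\end{enumerate}

\noindent They are expressed by a set of formulae, with parameters $\bar a$, that belongs to $\SSy(\N^*)$. To see that it is finitely satisfiable, let $\psi$ belong to the type of $\bar s$ over $\bar a$, and code $\bar a$ as one element $a$. Choose $\eta>\NN$ such that $a\in\V_\eta$ and $(\eta)_n=x_n$ for $n<m$. Let $\bar s'$ be the solution of $\psi$ given by Lemma 4.1. By Lemma 2.5(b), choose $(\bar t',u',w')$ satisfying $(ii)$. Since $\NN<|s'_i|<w'$, for each $j\in J$ the element $t'_j\res|s'_i|$ is a truth code of length $|s'_i|$. So $(iii)$ holds by Lemma 4.1.

By 2.2(a), some tuple satisfies $(i)$ through $(iii)$. After applying an automorphism that fixes $\bar a$, we may assume that $\bar s'=\bar s$. Now $u'\geq w'$, so $u'$ is high over $\bar a\bar s$. By Lemma 2.5(b) we can arrange $u'>c$ without changing the type of $(\bar t',u')$ over $\bar a\bar s$. By $(iii)$, the entries $t'_j$ with $j\in J$ pass the given reading tests. Steps 1 and 2 take care of the remaining cases.\eop

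\sect{6.~WEAKLY J\'{O}NSSON MODELS}

\noindent Apply Theorem 3.2 to the tests of Definition 5.1, and let $\M:=\M_{\omega_1}$. This is an $\aleph_1$-like recursively saturated elementary end extension of $\N$. The next theorem does not assume that $\N$ satisfies the axiom of choice.

\hd{6.1.~Theorem.}\textit{The model $\M$ has the following properties.}

\begin{enumerate}
\item[$(a)$] \textit{If $A$ is an uncountable set of truth codes of $\M$, then every ordinal of $\M$ is definable from two elements of $A$.}

\item[$(b)$] \textit{Every automorphism of $\M$ fixes every ordinal.}

\item[$(c)$] \textit{$\M$ is rather classless.}
\end{enumerate}

\pf We first record what the reading tests give. Let $s\in N^*\setminus N$ be a truth code, let $n\in\NN$ and $\Delta\subseteq\omega_1$, and let $t$ be a truth code of $\M$ with $|t|\geq|g_\delta(s)|$ for all $\delta\in\Delta$. For $\delta\in\Delta$, the element $t\res|g_\delta(s)|$ is a truth code of length $|g_\delta(s)|$ and lies in $M_{\delta+1}$. Since $t$ fails the reading test for $(s,n)$ only finitely often,
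\begin{equation}
\big(F(g_\delta(s),\,t\res|g_\delta(s)|)\big)_n=g_\delta(x_n)\quad\text{for all but finitely many }\delta\in\Delta.\tag{3}
\end{equation}

\noindent $(a)$ Let $x$ be an ordinal of $\M$. The chain is continuous and its proper stages are countable. So there are uncountably many $\delta$ such that $x\in M_\delta$ and $A$ has an element $s_\delta\in M_{\delta+1}\setminus M_\delta$. For each such $\delta$ there is a pair $(s,n)$ with $s_\delta=g_\delta(s)$ and $x=g_\delta(x_n)$. There are only countably many pairs, so one of them serves for all $\delta$ in some countably infinite set $\Delta$. Choose $t\in A$ outside $\bigcup_{\delta\in\Delta}M_{\delta+1}$; then $t$ is longer than each of these $s_\delta$. By (3), $x$ is definable from $s_\delta$ and $t$ for some $\delta\in\Delta$.\medskip

\noindent $(b)$ Let $f$ be an automorphism and $x$ an ordinal. For a closed unbounded set of $\delta$ we have $f[M_\delta]=M_\delta$ and $x\in M_\delta$. Given such a $\delta$, take an ordinal $c\in M_{\delta+1}\setminus M_\delta$, and let $s_\delta$ be a truth code of length $\min\{c,f^{-1}(c)\}$. The lengths of $s_\delta$ and $f(s_\delta)$ are at most $c$ and lie outside $M_\delta$, so both codes belong to $M_{\delta+1}\setminus M_\delta$. As in $(a)$, there are $s,s',n$ and a countably infinite $\Delta$ such that
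\[
s_\delta=g_\delta(s),\qquad f(s_\delta)=g_\delta(s'),\qquad x=g_\delta(x_n)\qquad\text{for all }\delta\in\Delta.
\]
Let $t$ be a truth code longer than all these $s_\delta$. Apply (3) to $s$ and $t$, and also to $s'$ and $f(t)$. For some $\delta\in\Delta$ we obtain both
\[
\big(F(s_\delta,\,t\res|s_\delta|)\big)_n=x\qquad\text{and}\qquad\big(F(f(s_\delta),\,f(t)\res|f(s_\delta)|)\big)_n=x.
\]
Applying $f$ to the first equation and comparing with the second gives $f(x)=x$.\medskip

\noindent $(c)$ Suppose that $X$ is an undefinable class of $\M$. For a closed unbounded set of $\delta$ we have $(\M_\delta,X\cap M_\delta)\prec(\M,X)$, and then $X\cap M_\delta$ is undefinable in $\M_\delta$. The element of $\M$ that codes $X\cap\V_{g_\delta(c^*)}$ lies in $M_{\delta+1}$. Hence $Y_\delta:=g_\delta^{-1}[X\cap M_\delta]$ is an undefinable trace. There are countably many traces, so $Y_\delta$ takes a constant value $Y$ on some countably infinite set $\Delta$. Choose an ordinal $c$ outside $\bigcup_{\delta\in\Delta}M_{\delta+1}$, and let $t\in M$ code $\{0\}\times(X\cap\V_c)$. Then $t$ fails the class test for $Y$ at every $\delta\in\Delta$, contrary to Theorem 3.2.\eop

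\hd{6.2.~Proof of Theorem A.}Let $\N$ be a countable recursively saturated model of $\ZFC$ or $\ZFf$. Take $\N^*$ from Lemma 2.3, and let $\M$ be as above. Part (c) is Theorem 6.1(c).

For (a), let $\K\prec\M$ be uncountable and recursively saturated. Only countably many elements of $\M$ have any given rank, so $\K$ has uncountably many ordinals. By Remark 2.7 it contains uncountably many truth codes, and these are truth codes of $\M$. By Theorem 6.1(a), $K$ contains every ordinal of $\M$. For each ordinal $\alpha$, the axiom of choice and elementarity give a function in $K$ that maps some ordinal onto $\V_\alpha$. All values of this function lie in $K$. Hence $K=M$.

For (b), the range of an elementary embedding $f:\M\to\M$ is an uncountable recursively saturated elementary submodel, so $f$ is an automorphism by (a). By Theorem 6.1(b) it fixes all ordinals, and by extensionality it fixes all sets of ordinals. Under the axiom of choice every set $x$ is definable from a set of ordinals, namely from a code for the membership relation on the transitive closure of $\{x\}$. So $f$ is the identity.\eop

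\hd{6.3.~Remark.}Every completion of $\PA$ or $\ZFC$ has a countable recursively saturated model, and hence has a weakly J\'{o}nsson model. Moreover, the conclusion of Theorem 3.2 remains true of the same iteration in any extension of the universe that preserves $\omega_1$. The arguments of this section then apply there as well, so no such extension destroys properties (a) through (c) of Theorem A.

\sect{7.~THE ROLE OF CHOICE}

\noindent For a model $\N$ of $\ZF$, Theorem 6.1(a) still shows that every uncountable recursively saturated elementary submodel of $\M$ contains all the ordinals. We now show that one cannot always get more. We use the following known property of Cohen's basic model over $\mathrm{L}$; see \cite{HalpernLevy} and \cite[Chapter 5]{Jech}.

\hd{7.1.~Fact.}\textit{If $\ZF$ is consistent, then so is $\ZF+\sigma$, where $\sigma$ asserts that there is an infinite set $A$ of reals such that}:

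\begin{enumerate}
\item[$(i)$] \textit{For every $x$ there is a $\subseteq$-least finite $H\subseteq A$, denoted $\mathrm{supp}(x)$, such that $x$ is ordinal definable from $A$ and $H$.}

\item[$(ii)$] \textit{$\mathrm{supp}(a)=\{a\}$ for each $a\in A$.}
\end{enumerate}

\noindent Theorem B follows from this fact and the next result.

\hd{7.2.~Theorem.}\textit{No model of $\ZF+\sigma$ is weakly J\'{o}nsson.}

\pf Let $\M\models\ZF+\sigma$ be recursively saturated. Fix $A$ as in $\sigma$ and a member $a$ of $A$, and let
\[
K:=\{x\in M:\M\models a\notin\mathrm{supp}(x)\}.
\]
By $(ii)$, $a\notin K$. To see that $\K\prec\M$, let $\bar b$ be from $K$, suppose that $\M\models\exists v\,\psi(v,\bar b)$, and argue in $\M$. Let $H$ be the union of the supports of the entries of $\bar b$, so that $a\notin H$. Let $G$ be the intersection of the supports of all $v$ with $\psi(v,\bar b)$. Then $G$ is a finite set of reals definable from $A$ and $\bar b$. The members and subsets of a finite set of reals are ordinal definable from it, so each member of $G$ is ordinal definable from $A$ and $H$. By $(i)$ and $(ii)$, $G\subseteq H$. Thus $a\notin G$, which means that some witness $v$ lies in $K$. The Tarski--Vaught test now gives $\K\prec\M$.

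A recursive type that is finitely satisfiable in $\K$ can be realized in $\M$ together with the formula $a\notin\mathrm{supp}(v)$. So $\K$ is recursively saturated. Finally, by $(i)$, there is a function definable in $\M$ that maps the pairs $(\xi,H)$, where $\xi$ is an ordinal and $H$ is a finite subset of $A$ in the sense of $\M$, onto $M$. For each such pair both $\xi$ and $H\setminus\{a\}$ belong to $K$. Hence $K$ and $M$ have the same cardinality.\eop

\sect{8.~QUESTIONS}

\noindent The limit case of Theorem 3.2 depends on the countability of the earlier stages, and so gives no information about larger models.

\hd{8.1.~Question.}\textit{Does $\ZFC$ prove that $\PA$ has a weakly J\'{o}nsson model of cardinality $\aleph_2$?}\medskip

\noindent Theorems A and B leave the following open.

\hd{8.2.~Question.}\textit{Which completions of $\ZF$ have weakly J\'{o}nsson models?}

\begin{thebibliography}{99}

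\bibitem{BarwiseSchlipf} J.~Barwise and J.~Schlipf, \textit{An introduction to recursively saturated and resplendent models}, J. Symbolic Logic \textbf{41} (1976).

\bibitem{Enayat} A.~Enayat, \textit{Tarskian truth theories over set theory}, arXiv:2604.03825 (2026).

\bibitem{Gaifman} H.~Gaifman, \textit{Models and types of Peano's arithmetic}, Ann. Math. Logic \textbf{9} (1976).

\bibitem{HalpernLevy} J.~D.~Halpern and A.~L\'{e}vy, \textit{The Boolean prime ideal theorem does not imply the axiom of choice}, in Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII, Part I, Amer. Math. Soc., 1971.

\bibitem{Hodges} W.~Hodges, \textit{Building Models by Games}, Cambridge University Press, 1985.

\bibitem{Jech} T.~Jech, \textit{The Axiom of Choice}, North-Holland, 1973.

\bibitem{Kaufmann} M.~Kaufmann, \textit{A rather classless model}, Proc. Amer. Math. Soc. \textbf{62} (1977).

\bibitem{Kaye} R.~Kaye, \textit{Models of Peano Arithmetic}, Oxford University Press, 1991.

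\bibitem{KayeWong} R.~Kaye and T.~L.~Wong, \textit{On interpretations of arithmetic and set theory}, Notre Dame J. Formal Logic \textbf{48} (2007).

\bibitem{Keisler} H.~J.~Keisler, \textit{Models with tree structures}, in Proceedings of the Tarski Symposium, Proc. Sympos. Pure Math. XXV, Amer. Math. Soc., 1974.

\bibitem{KeislerMorley} H.~J.~Keisler and M.~Morley, \textit{Elementary extensions of models of set theory}, Israel J. Math. \textbf{6} (1968).

\bibitem{Knight} J.~F.~Knight, \textit{Hanf numbers for omitting types over particular theories}, J. Symbolic Logic \textbf{41} (1976).

\bibitem{Kossak} R.~Kossak, \textit{Four problems concerning recursively saturated models of arithmetic}, Notre Dame J. Formal Logic \textbf{36} (1995).

\bibitem{KS-rigid} R.~Kossak and J.~H.~Schmerl, \textit{Minimal satisfaction classes with an application to rigid models of Peano arithmetic}, Notre Dame J. Formal Logic \textbf{32} (1991).

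\bibitem{KS} R.~Kossak and J.~H.~Schmerl, \textit{The Structure of Models of Peano Arithmetic}, Oxford University Press, 2006.

\bibitem{Shelah} S.~Shelah, \textit{Models with second order properties II. Trees with no undefined branches}, Ann. Math. Logic \textbf{14} (1978).

\bibitem{Switzer} C.~B.~Switzer, \textit{Destructibility and axiomatizability of Kaufmann models}, Arch. Math. Logic \textbf{61} (2022).

\bibitem{Todorcevic} S.~Todorcevic, \textit{Walks on Ordinals and Their Characteristics}, Birkh\"{a}user, 2007.

\bibitem{Wcislo} B.~Wcis\l o, \textit{Truth and collection}, arXiv preprint (2024).

\end{thebibliography}

\end{document}
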